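# Approximating Partition in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized approximation scheme for Partition that runs in time $O(n+1/\varepsilon)$ on the word RAM. The best previous bound was $(n+1/\varepsilon)\log^{O(1)}(n/\varepsilon)$. The main new tool is an inverse theorem for sumsets, which we use to make the cost of a divide-and-conquer algorithm decrease geometrically from level to level.

## 1. Introduction

Let $X$ be a multiset of $n$ positive integers with sum $\Sigma(X)$. Partition asks for a subset of largest sum not exceeding $\Sigma(X)/2$. The known running times for a $(1-\varepsilon)$-approximation are as follows.

| Time | Source |
|---|---|
| $\tilde O(n+\varepsilon^{-2})$ | Gens and Levner [GL] |
| $\tilde O(n+\varepsilon^{-5/3})$, randomized | Mucha, Węgrzycki and Włodarczyk [MWW] |
| $\tilde O(n+\varepsilon^{-3/2})$ | Bringmann and Nakos [BN] |
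| $\tilde O(n+\varepsilon^{-5/4})$ | Deng, Jin and Mao [DJM]; Wu and Chen [WC] |
| $\tilde O(n+\varepsilon^{-1})$ | Chen, Lian, Mao and Zhang: randomized [CLMZ1], deterministic [CLMZ2] |
| $O(n+\varepsilon^{-1})$, randomized | **this paper** |

Under SETH, time $\mathrm{poly}(n)\,\varepsilon^{-1+c}$ is impossible for every constant $c>0$ [ABHS]. Chen et al. ask whether time $O(n+1/\varepsilon)$ is possible, and achieve it up to an unspecified polylogarithmic factor. Their sparse convolution subroutine alone contributes five logarithms. We remove this factor entirely.

**Theorem 1.** A $(1-\varepsilon)$-approximate solution of Partition can be found in time $O(n+1/\varepsilon)$ with probability at least $2/3$.

This follows from a statement about arbitrary targets.

**Theorem 2.** Let OPT be the largest subset sum not exceeding a given $t_0\ge0$. In time $O(n+\varepsilon^{-1}\log(2/p))$ one can find, with probability at least $1-p$, a subset $I$ with
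$$\mathrm{OPT}-\varepsilon\Sigma(X)\le\Sigma(I)\le t_0+\varepsilon\Sigma(X).$$

For $t_0=\Omega(\Sigma(X))$ this is a linear-time weak approximation scheme for Subset Sum in the sense of [MWW]. We do not obtain linear time for weak approximation with much smaller targets, nor a deterministic algorithm. The hidden constants are very large.

**Method.** We split the items into $k$ random groups, following Bringmann [B], and compute the subset sums of each group with error $\varepsilon\Sigma(X)/k$. Chen et al. show that either these sets have total size $\tilde O(1/\varepsilon)$, or all targets away from the ends of the range are nearly attained. Their size bound does not decrease with $k$, so every level of the recursion is expensive.

We identify a third case: the items of a group are nearly integer multiples of one real number. Such groups can be handled directly (Section 4). Once they are removed, the total size decreases polynomially in $k$ (Section 6). This decay pays for all logarithmic overheads. Exceptional groups have small total weight and are passed to a recursive call. Finally, we locate the start of the dense range from a constant number of sampled groups, which avoids a search over scales (Section 7).

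## 2. Conventions and cited results

We use the word RAM with $\Omega(\log(n/\varepsilon))$-bit words, unit-cost arithmetic and bit operations, and unit-cost random integers. Each input integer occupies $O(1)$ words. Logarithms are binary. Radix sort orders $k\ge2$ integers below $kR$ in time $O(k\log R)$, for $R\ge2$.

Equal items are regarded as distinct. We write $S(X)$ for the set of subset sums, $\mu$ for Lebesgue measure, and $\|y\|$ for the distance from $y$ to the nearest integer. We use the following results.

- **(F1) Packed multiplication.** For a prime $q$, two polynomials of degree below $m$ over $\mathbb F_q$ can be multiplied deterministically in time $O(m\log q)$. For $q\le m$ this is [CJVX, Lemma 2.2], following Indyk [I]. For larger $q$ occupying $O(1)$ words, the ordinary FFT suffices.
- **(F2) Small sumsets** (a special case of [G, Theorem 1.3]). Let $P$ be prime and let $A,B\subseteq\mathbb Z/P\mathbb Z$ be nonempty. If $|A+B|\le P/20$ and $|A+B|\le2.0527\min(|A|,|B|)-3$, then $A$ lies in an arithmetic progression with at most $|A+B|$ terms.
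- **(F3) Raikov–Kneser inequality** [K]. Nonempty compact subsets of a circle of length $u$ satisfy $\mu(A+B)\ge\min(u,\mu(A)+\mu(B))$.
- **(F4) Sieve estimate** [T, Chapter III.6]. For $2\le z\le x/2$, there are $\Theta(x/\log z)$ positive integers up to $x$ with no prime factor at most $z$.
- **(F5) Chernoff bound.** A sum of independent variables in $[0,c]$, with mean at most $\nu$, exceeds $2\nu$ with probability at most $e^{-\nu/(3c)}$.

A number $y\ge0$ **$\delta$-represents** a subset $I$ if $\Sigma(I)-\delta\le y\le\Sigma(I)$. A **$\delta$-list** for $X$ is a sorted set containing $0$, each entry of which $\delta$-represents some subset of $X$. The list **catches** $I$ if some entry $\delta$-represents $I$.

Rounding *to grid $g$* means rounding down to a multiple of $g$. To *insert* an item $x$ into a list $L$ on grid $g$, replace $L$ by $L\cup(L+g\lfloor x/g\rfloor)$. This takes time $O(|L|)$. The cost of reading a returned list is charged to the call that produced it.

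## 3. Adding two sets

We need sparse convolution whose overhead depends on the density but not on the length. The next proof uses the hashing, derivative and peeling techniques of [BFN, JX]. Jin and Xu [JX] also study sparse convolution over small fields.

**Lemma 3.** Let $q$ be prime and $s\le U\le sq$, where either $q^4\le U$ or $q\ge2U$. Let $f_1,f_2\in\mathbb F_q[z]$ have at most $s$ terms each, with $\deg f_1+\deg f_2<U$. There is an $O(s\log^3q)$-time algorithm, with error probability at most $1/q$, that returns $f_1f_2$ if this product has at most $s$ terms and reports *overflow* otherwise.

*Proof.* An *attempt* maintains a polynomial $h$, initially zero, with residual $e=f_1f_2-h$. For a large constant $C$ put
$$s_i=s\,2^{1-1.5^i},\qquad M_i=\lceil C2^{-i}s\log q\rceil,\qquad Z_i=2^iq .$$
We run rounds $i=0,1,\dots$ while $s_i\ge1$. In these rounds $2^i\le\log^2(2s)$, so $M_i\ge C/3$. Also $U\le Z_iM_i$.

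*Moduli.* In round $i$, a modulus is a uniformly random integer $m\ne q$ in $(M_i,C_0M_i]$ with no prime factor at most $\min(Z_i,M_i)$. By (F4), for a suitable constant $C_0$ there are $\Omega(M_i/\log\min(Z_i,M_i))$ choices. A linear-time sieve lists them. We take $C>3C_0$.

Fix $0<d<U$. If $Z_i\le M_i$ and $m\mid d$, then $d/m<Z_i$. Hence $m$ is exactly the part of $d$ composed of primes above $Z_i$, and at most one choice divides $d$. If $Z_i>M_i$, all choices are prime, and at most $\log U/\log M_i\le2\log Z_i/\log M_i$ of them divide $d$. In both cases $\gcd(m,q)=1$ and
$$\Pr[m\mid d]\le\pi_i=O(\log Z_i/M_i).$$

*A round.* Draw independent moduli $m,\bar m$. Using (F1) and the product rule, compute
$$e\bmod(z^m-1),\qquad ze'\bmod(z^m-1),\qquad e\bmod(z^{\bar m}-1).$$
Abandon the attempt if the first polynomial has more than $s_i$ terms. For each of its terms $cz^j$, let $c_1$ be the coefficient of $z^j$ in the second. The *candidates* for this term are the at most $2^i$ integers $y\in[0,U)$ with $y\equiv j\pmod m$ and $y\equiv c_1/c\pmod q$. For each candidate, add $cz^y$ to $h$ if the third polynomial has a nonzero coefficient at $y\bmod\bar m$.

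Suppose $e$ has at most $s_i$ terms before the round. An exponent of $e$ is cancelled if it collides with no other exponent of $e$ modulo either modulus. A candidate outside the support of $e$ is added only if it collides with that support modulo $\bar m$. Since $s_i^2/s=2s_{i+1}2^{-1.5^i/2}$, the expected number of terms after the round is at most
$$(2+2^i)s_i^2\pi_i=O\!\left(4^i(i+1)2^{-1.5^i/2}s_{i+1}/C\right)\le2^{-i-2}s_{i+1}.$$
By Markov's inequality, if $f_1f_2$ has at most $s$ terms, the attempt ends with $e=0$ with probability at least $1/2$.

*Cost of an attempt.* The multiplications cost $O(\sum M_i\log q)=O(s\log^2q)$. There are at most $\sum2^is_i=O(s)$ candidates, so sorting and combining the terms of $h$ at the end costs $O(s\log q)$.

It remains to reduce $f_1,f_2,h$ and $zf_1',zf_2',zh'$ modulo the chosen polynomials in each of the $O(\log\log(4U))$ rounds. Doing this term by term costs $O(s+M_i)$ per round, which suffices if $q\ge\sqrt{\log U}$.

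Otherwise $U\le s\sqrt{\log U}$ and $U/m\le Z_i\le\log^{O(1)}U$. Store the six polynomials as packed arrays with $O(\log\log U)$ bits per coefficient, enough to add $\lceil U/m\rceil$ coefficients without overflow. Adding their length-$m$ segments word by word, then unpacking, costs $O(M_i+U\log\log U/\log U)$. Over all rounds this is $O(s\log q)$.

*Testing.* If $q\ge2U$, test whether $e=0$ by evaluating at a random point. Otherwise $s\ge U^{3/4}$, and we compute $e\bmod(z^m-1)$ for a random prime $m\in[s,Cs]$. For distinct primes the polynomials $(z^m-1)/(z-1)$ are coprime, so a nonzero $e$ passes for at most $U/(s-1)\le2s^{1/3}$ primes. Either test costs $O(s\log q)$ and detects $e\ne0$ with probability at least $1/2$.

Make $\Theta(\log q)$ attempts and test each $\Theta(\log q)$ times. Return a result that passes all its tests and has at most $s$ terms. If there is none, report overflow. ∎

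Now let $A,B$ be sets of nonnegative integers with $A+B\subseteq[0,U)$, and let $p\le1/2$. Choose a prime $q\ge1/p$ and multiply
$$\sum_{a\in A}c_az^a\quad\text{by}\quad\sum_{b\in B}z^b,$$
where the $c_a\in\mathbb F_q$ are independent and uniform, as in [I]. The support of the product lies in $A+B$. It misses each fixed element of $A+B$ with probability $1/q\le p$. We call $p$ the *loss* and use two versions.

- **Dense addition** uses (F1) and takes time $O(U\log(1/p))$.
- **Addition with cap $s$**, for $|A|,|B|\le s\le U$, uses Lemma 3. Take $q=\Theta(\max(1/p,U/s))$ with $q\ge U/s$, and enlarge it to a prime in $[2U,8U]$ if $U^{1/4}<q<2U$. The time is $O(s\log^3(U/(sp)))$. Unless Lemma 3 errs, overflow occurs only if $|A+B|>s$.

When adding lists we always retain $0$. **Until Section 8 we analyze an idealized algorithm in which Lemma 3 never errs.**

## 4. Items close to multiples of one number

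The next lemma also follows from the linear-time modular algorithm of Le and Le [LL]. We give a short direct proof.

**Lemma 4.** All subset sums of positive integers $a_1,\dots,a_k$ can be computed deterministically in time $O(\sum a_j)$.

*Proof.* Let $S_j=S(\{a_1,\dots,a_j\})$ and $D_j=S_{j-1}\triangle(S_{j-1}+a_j)$. Then
$$S_j=S_{j-1}\cup D_j,\qquad |D_j|=2(|S_j|-|S_{j-1}|),\qquad D_1=\{0,a_1\}.$$
Keep $S_j$ in an array, recording the step at which each sum first appears. It suffices to compute $D_{j+1}$ in time $O(1+|D_j|+|D_{j+1}|)$.

Write $a=a_j$ and $x=a_{j+1}$. The set $E=S_j\triangle(S_j+a)$ lies in $D_j+\{0,a\}$. Suppose $y\in D_{j+1}$ but $y-a\notin D_{j+1}$. Then an odd number of $y,\ y-x,\ y-a,\ y-x-a$ lie in $S_j$, so $y\in E+\{0,x\}$.

Thus every maximal progression of difference $a$ in $D_{j+1}$ starts in $D_j+\{0,a\}+\{0,x\}$. From each such point, walk in steps of $a$ while the current point is unvisited and belongs to $D_{j+1}$. Each membership test takes two array lookups. ∎

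Grouping items near multiples of a common number is familiar from knapsack approximation [C]. We need a hierarchical version with no logarithmic overhead.

**Lemma 5.** Suppose each $x\in X$ comes with an integer $a_x\ge1$ such that $x/a_x\in[\lambda,\lambda(1+\eta))$. Let $A=\sum a_x$ and $0<\xi,p\le1/2$. In time $O(A(1+\eta/\xi)\log(1/p))$ one can compute a set $L$ with the following properties.

- Every $y\in L$ satisfies $(1-\xi)\Sigma(I)\le y\le\Sigma(I)$ for some $I\subseteq X$.
- Each fixed $I$ has such a $y\in L$ with probability at least $1-p$.

*Proof.* Scale so that $\lambda=1$. Enlarge $\eta$ to $2^H\xi/2$, with the integer $H\ge0$ minimal. Bisect $[1,1+\eta)$ recursively to depth $H$. A node $v$ of depth $j$ has an interval $[\lambda_v,\lambda_v+\eta2^{-j})$. It owns the items with $x/a_x$ in this interval. Let $A_v$ be the sum of their $a_x$.

The node stores pairs $(a,y)$, sorted by $a$ and including $(0,0)$. Each pair matches some subset $I$ of its items, meaning that
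$$a=\sum_{x\in I}a_x,\qquad y\ge\lambda_va,\qquad\Sigma(I)-E_ja\le y\le\Sigma(I).$$
At a leaf, apply Lemma 4 to the $a_x$ and store $(a,\lambda_va)$ for every subset sum $a$. This gives $E_H=\xi/2$.

At an internal node, do the following for each power of two $\alpha$ with $1\le\alpha<2A_v$.

1. Put $g=\alpha\xi/(16(j+1)^2)$. Map each pair of either child with $a\le\alpha$ to $(a,\lfloor(y-\lambda_va)/g\rfloor)$. The second coordinate lies in $[0,8\cdot2^{H-j}(j+1)^2]$.
2. Encode these pairs as integers so that addition causes no carry. Add the two sets densely, with loss $p4^{-j-1}$.
3. For each resulting $(a,k)$ with $\alpha/2<a\le\alpha$, store $(a,\lambda_va+kg)$.

The new error is below $2g\le a\xi/(4(j+1)^2)$. Hence we can take
$$E_0\le\frac\xi2+\sum_{j\ge0}\frac{\xi}{4(j+1)^2}<\xi.$$
Return the values $y$ at the root. The error bound follows from $a\le\Sigma(I)$. A fixed $I$ depends on at most one addition per node, so it is lost with probability at most $\sum_j2^jp4^{-j-1}\le p$.

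The work at a node is a geometric sum over $\alpha$. Depth $j$ therefore costs $O(A2^{H-j}(j+1)^2(j+\log(1/p)))$. Summing over $j$ proves the bound. ∎

## 5. Additive lemmas

For compact $Z\subset\mathbb R$, let $\mu_u(Z)$ be the measure of its image in $\mathbb R/u\mathbb Z$. If $Z$ lies in an interval of length $ku$, with $k$ an integer, then $\mu_u(Z)\ge\mu(Z)/k$.

Adding $\{0,u\}$ creates a new point in every residue class modulo $u$ that meets $Z$. Thus $\mu(Z+\{0,u\})\ge\mu(Z)+\mu_u(Z)$, as in [LS]. By induction,
$$\mu\bigl(Z+\{0,u_1\}+\dots+\{0,u_k\}\bigr)\ge\sum_{j=1}^k\mu_{u_j}(Z).\tag{1}$$

The first lemma is a weak continuous analogue of a theorem of Lev [L].

**Lemma 6.** For each $\alpha\in(0,1)$ there is an integer $r(\alpha)$ with the following property. If $r(\alpha)$ compact sets each have diameter at most $u$ and measure at least $\alpha u$, then their sum contains a closed interval of length $u$.

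*Proof.* Scale and translate so that $u=1$ and each set $A_i$ has minimum $0$. Put $d_i=\max A_i\in[\alpha,1]$ and $k=\lceil2/\alpha\rceil$. For $0<d\le1$ we have $\mu_d(A_i)\ge\alpha d/2$. By (F3), the set $Z=A_1+\dots+A_k$ therefore has $\mu_d(Z)=d$.

Add $\{0,d_j\}$ to $Z$ for $\lceil2k/\alpha\rceil$ further indices $j$, and let $D=\sum d_j\ge2k$. By (1), the result $Z'\subseteq[0,k+D]$ has measure at least $D$. So $\mu([0,3k]\setminus Z')\le k$.

Construct $Z''$ in the same way from other sets. For $y\in(2k,3k]$, both $Z'$ and $y-Z''$ cover more than half of $[0,y]$. Hence $y\in Z'+Z''$. ∎

The second lemma says that a sum of $r$ sets on the circle grows superlinearly unless there is structure.

**Lemma 7.** Let $r$ be a power of two. Let $A_1,\dots,A_r\subseteq\mathbb R/\mathbb Z$ be finite unions of nondegenerate closed arcs, each containing $0$. Suppose their sum $Z$ satisfies
$$\mu(Z)\le\beta\le1/40\qquad\text{and}\qquad\mu(Z)<r^{1.03}\min_i\mu(A_i).$$
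Then there are an index $i$ and an integer $k\ge1$ such that $\|ka\|\le3\beta$ for all $a\in A_i$.

*Proof.* Form $Z$ along a balanced binary tree. Since $2^{1.03}<2.05$, some node adds sets $A,B$ with $\mu(A+B)<2.05\min(\mu(A),\mu(B))$. The set $A$ contains some $A_i$, and $A+B\subseteq Z$.

For a large prime $P$, let $A_P=\{j\in\mathbb Z/P\mathbb Z:j/P\in A\}$, and define $B_P$ likewise. Then $|A_P|=P\mu(A)+O(1)$, similarly for $B$, and $|A_P+B_P|\le P\mu(A+B)+O(1)\le2\beta P$.

By (F2), $A_P$ lies in a progression with at most $2\beta P$ terms. Let $1\le k<P/2$ be the inverse of its difference, up to sign. All points $kj/P$ with $j\in A_P$ lie in an arc of length $2\beta$ containing $0$.

The set $A$ contains an arc of some length $c>0$, so $A_P$ contains at least $cp-1$ consecutive residues, where $p=P$. Their images advance in steps of $k/P<1/2$ within an arc of length $2\beta<1/2$. Thus $(cP-2)k/P\le2\beta$, and $k$ is bounded independently of $P$.

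Every $a\in A$ is within $1/P$ of some $j/P$ with $j\in A_P$. For large $P$ this gives $\|ka\|\le2\beta+k/P\le3\beta$. ∎

## 6. The sparse procedure

From now on, items are rational numbers of size at least $1$, given in sorted order. Define
$$V(X,t,\delta)=\bigl(S(X)\cap[0,8t]\bigr)+[0,\delta].$$
Call $X$ **$(t,\delta,\rho)$-light** if $\mu(V(X,t,\delta))\le\rho t$. Deleting items or decreasing $\delta$ preserves lightness.

**Proposition 8.** There is a constant power of two $\rho_0\in(0,1)$ with the following property. Let $W\ge\max(t,\Sigma(X))$ and $\delta\le1/2$, and let $\rho\le\rho_0$ be a power of two. The procedure $\mathrm{Sparse}(X,W,t,\delta,\rho)$ returns a set $D\subseteq X$ of *deferred* items and a $\delta$-list $L\subseteq[0,t]$ for $X\setminus D$, such that:

- **(a)** For each fixed $I\subseteq X$ with $\Sigma(I)\le t$, the list catches $I\setminus D$ with probability at least $1-\delta$.
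- **(b)** If $X$ is $(t,\delta,\rho)$-light, then $\Sigma(D)\le2^{-14}W$.
- **(c)** The running time is $O(1+|X|+(W/\delta)\log^4(1/\delta))$.

### 6.1 Description

Let $b$ be the largest power of $2^{100}$ not exceeding $\rho^{-1/2800}$. We choose $\rho_0$ small enough that $b$ is sufficiently large for all inequalities in this section. Put
$$W'=\frac{2W}b,\qquad t'=\frac{2t}b,\qquad\delta'=\frac\delta{4b},\qquad\rho'=\frac\rho{b^{1.01}},$$
$$\Lambda=b^3\lceil\log(1/\delta)\rceil,\quad g=\frac\delta{8\Lambda},\quad s=\Bigl\lceil\frac{2\rho t}g\Bigr\rceil,\quad\zeta=\frac{\rho b^4}t,\quad F=\frac{\rho b^4}\delta .$$

An item is *small* if it is at most $t/\Lambda$, and *large* otherwise. A *frequency* is a multiple of $\zeta$ in $[4\zeta,2F]$. An item $x$ *fits* a frequency $\theta$ if $|\theta-a_x/x|\le2\zeta$ for some integer $a_x$. To *give up* is to return $D=X$ and $L=\{0\}$.

1. Give up if $\delta>\rho t$ or $|X|>4\rho W/\delta$.
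2. Let $w$ be the sum of the small items. If $w<t/b$, defer all small items, set $L=\{0\}$, and go to step 5. Otherwise pad the small items with zeros and cut their sorted order into blocks of $b$. Distribute each block over $X_1,\dots,X_b$ by an independent uniformly random cyclic shift. Discard the padding.
3. For each $i$, find a frequency $\theta$ maximizing the sum of the items of $X_i$ that fit it. Call these items $P_i$.
   - Apply Lemma 5 to $P_i$, with $\lambda=1/(\theta+2\zeta)$, $\eta=9\zeta/\theta$, $\xi=\delta'/(2t')$ and $p=\delta'$. Keep the entries at most $t'$.
   - Call $\mathrm{Sparse}(X_i\setminus P_i,W',t',\delta',\rho')$, and defer whatever it defers.
4. Round the $2b$ resulting lists to grid $g$. Add them successively, with cap $s$ and loss $\delta/(8b)$. Let $L$ be the result restricted to $[0,t]$.
5. Insert each large item into $L$, restricting to $[0,t]$ after each insertion.

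In steps 4 and 5, give up if an addition overflows or a list on grid $g$ has more than $s$ entries.

Each $X_i$ receives one element from each sorted block. By telescoping,
$$|\Sigma(X_i)-w/b|\le t/\Lambda\le t/b^3.\tag{2}$$
In particular $\Sigma(X_i)\le W'$, so the recursive calls are valid. The ratio $\rho t/\delta$ is multiplied by $8b^{-1.01}$ at each level, so step 1 ends the recursion.

### 6.2 Proof of (a)

An entry $y\le t'$ from Lemma 5 corresponds to a sum at most $2t'$. Its error is therefore at most $2t'\xi=\delta'$.

The $2b$ lists contribute total error at most $2b\delta'=\delta/2$. Rounding them contributes at most $2bg\le\delta/4$. A rounded large item is at least $t/(2\Lambda)$, so an entry uses at most $2\Lambda$ of them. They contribute at most $\delta/4$. Thus $L$ is a $\delta$-list.

Fix $I$ with $\Sigma(I)\le t$. If the procedure gives up, $I\setminus D$ is empty and is caught. Otherwise it is caught unless one of the following occurs:

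- Some $\Sigma(I\cap X_i)$ exceeds $t'$. By (F5), this has probability at most $be^{-\Lambda/(3b)}\le\delta/4$.
- A recursive call or an application of Lemma 5 misses its share of $I$, although that share has sum at most $t'$. This has probability at most $2b\delta'=\delta/2$.
- An addition loses the required partial sum. This has probability at most $\delta/4$.

The total is at most $\delta$. ∎

### 6.3 Proof of (b)

Assume $X$ is light and write $V=V(X,t,\delta)$.

*The procedure does not give up.* Since $[0,\delta]\subseteq V$, we have $\delta\le\rho t$. At most $W/t\le\rho W/\delta$ items exceed $t$. Greedy packing puts the others into at most $3W/t$ groups, each of sum at most $t$. The prefix sums of a group are $1$-separated, so the group has at most $\rho t/\delta$ items. Hence step 1 passes.

In steps 4 and 5, every entry of a list, or of the full sumset being computed, $\delta$-represents a subset of sum at most $2b\cdot2t'=8t$. For such an entry $y$, the interval $[y,y+g)$ lies in $V\cup(V-\delta)$. There are therefore at most $2\rho t/g\le s$ entries.

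If $w<t/b$, the deferred sum is below $W/b$. Assume from now on that $w\ge t/b$. Call $X_i$ **bad** if it is not $(t',\delta',\rho')$-light and $\Sigma(X_i\setminus P_i)>2t/b^2$.

**Claim.** Fewer than $r=b^{0.99}$ of the $X_i$ are bad.

*Proof.* Suppose $r$ of them are bad, and let $Z$ be the sum of their sets $V_i=V(X_i,t',\delta')$. Put $u=\min(w,t)/b\ge t/b^2$. By (2), every $X_j$ has a prefix sum $u_j\in[u/2,u]$. Also every $V_i$ lies in $[0,17u]$: if $w\ge t$, use $8t'=16u$, and otherwise use (2).

Choose $b/2$ indices $j$ other than the $r$ bad ones. Then
$$Z+\sum_j\{0,u_j\}\subseteq V,$$
because $8rt'+t/2\le8t$ and $r\delta'\le\delta$. By (1), some chosen $j$ satisfies $\mu_{u_j}(Z)\le2\rho t/b=\rho t'$. On the other hand, each bad $X_i$ satisfies
$$\mu_{u_j}(V_i)\ge\frac{\rho't'}{34}=\frac{\rho t'}{34b^{1.01}}>\frac{\rho t'}{r^{1.03}},$$
since $r^{1.03}=b^{1.0197}$.

Divide all sets by $u_j$ and apply Lemma 7 with $\beta=4\rho b\ge\rho t'/u_j$. We obtain a bad $X_i$ and a number $\theta_0=k/u_j\ge1/t$ such that
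$$\|\theta_0y\|\le\gamma:=12\rho b\qquad\text{for all }y\in V_i.\tag{3}$$
Since $[0,\delta']\subseteq V_i$, we have $\theta_0\le\gamma/\delta'\le F$.

For $x\in X_i$ write $\theta_0x=a_x+e_x$, where $a_x\in\mathbb Z$ and $|e_x|\le\gamma$. Suppose the items with $e_x>\zeta x$ have sum at least $t/b^2$. Choose some of them with sum in $[t/b^2,2t/b^2]$. All their prefix sums lie in $V_i$.

By (3), the corresponding prefix sums of the $e_x$ stay within $\gamma$ of an integer. They increase in steps of at most $\gamma<1/3$, so they never exceed $\gamma$. But their total exceeds $\zeta t/b^2=\rho b^2>\gamma$, a contradiction. The same argument applies to the items with $e_x<-\zeta x$.

Thus, apart from items of total sum at most $2t/b^2$, all items of $X_i$ satisfy $|\theta_0-a_x/x|\le\zeta$. They fit the multiple of $\zeta$ nearest to $\theta_0$, which is a frequency because $5\zeta\le1/t\le\theta_0\le F$. By the choice of $P_i$, the set $X_i$ is not bad. This contradiction proves the claim. ∎

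We now prove $\Sigma(D)\le10b^{-0.01}W$ by induction over the recursion. The children's branching parameter $b'$ is at least $2^{200}b$. A light child defers at most $10b'^{-0.01}W'$. A bad child defers at most $W'$. Any other child defers at most $2t/b^2$. Therefore
$$\Sigma(D)\le\bigl(20b'^{-0.01}+2b^{-0.01}+2b^{-1}\bigr)W\le10b^{-0.01}W\le2^{-14}W.\qquad∎$$

### 6.4 Proof of (c)

Consider a call that passes step 1. Charge it with step 1 of its children.

If $x$ fits a frequency, then $1\le a_x\le3Fx$. For a given frequency, $a_x$ is unique because $4\zeta x<1$. Enumerate the at most $3FW$ pairs $(x,a)$ with $x\in X_i$ and $1\le a\le3Fx$. Each pair gives at most five frequencies. The indices $\theta/\zeta$ are at most $2t/\delta\le FW/\rho$. Radix sorting them and accumulating item sizes finds $P_i$ in time $O(FW\log(1/\rho))$.

For Lemma 5 we have $\sum a_x\le\frac32\theta W$ and $\eta/\xi=O(F/\theta)$. Its cost is $O(FW\log(b/\delta))$. Its output is rounded and radix sorted in time $O((FW\log(b/\delta)+s)\log(1/\rho))$.

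Each addition costs $O(s\log^3(b/(\rho\delta)))$. There are at most $W\Lambda/t$ large items, each costing $O(s)$. Altogether the local work is
$$O\!\left(\frac{\rho W}\delta\,b^6\log^4\frac1{\rho\delta}\right)=O(\Phi),\qquad\text{where }\ \Phi=\frac W\delta\,\rho^{0.9975}\log^4\frac1\delta .$$
The values of $\Phi$ for the $b$ children sum to at most
$$8b^{1-1.01\cdot0.9975}\log^4(8b)\,\Phi\le8b^{-0.007}\log^4(8b)\,\Phi\le\Phi/2 .$$
The total work is therefore $O(\Phi)$. ∎

## 7. The main procedure

Using Lemma 6, fix the constants
$$r_0=r(\rho_0/18),\qquad m=2^{40}r_0,\qquad\ell=2^{12}m^3,\qquad\delta_0=2^{-20}\rho_0 .$$

**Proposition 9.** For $\delta\le\delta_0$, the procedure $\mathrm{Full}(X,\delta)$ returns a $\delta$-list for $X$ that catches each fixed subset with probability at least $1-\delta$. Its expected running time is $O(1+\Sigma(X)/\delta^2)$.

### 7.1 Description

If $X$ is empty, return $\{0\}$. Otherwise put
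$$W=\Sigma(X),\quad\delta_1=\frac\delta{16m},\quad\delta_2=\frac\delta{16\ell},\quad\Lambda=\lceil6\ln(1/\delta_2)\rceil,\quad g=\frac\delta{64\ell\Lambda}.$$
All additions below are dense additions with loss $\delta_2$, performed after rounding to grid $g$.

1. **Classify.** The largest item and all items above $W/\ell$ are *huge*. There are at most $\ell$ of them. Let $Y$ be the remaining items. The *low* items form the shortest prefix of $Y$, in increasing order, with sum at least $W/\ell$. If there is no such prefix, all of $Y$ is low. The other items of $Y$ are *middle* items.

2. **Sample.** Assign the middle items independently and uniformly to $X_1,\dots,X_{m+\ell}$. Repeat until $\Sigma(X_1\cup\dots\cup X_m)\le\Sigma(Y)/2$. For $i\le m$, compute $L_i=\mathrm{Full}(X_i,\delta_1)$.

3. **Choose a scale.** For $i\le m$, let $\tau_i$ be the least power of two that is at least $1/8$ and satisfies
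$$\mu\bigl((L_i\cap[0,8\tau_i])+[0,2\delta_1]\bigr)\ge\rho_0\tau_i/2.\tag{4}$$
Put $\tau_i=\infty$ if there is none. Let $\tau$ be the $r_0$-th smallest $\tau_i$. Let $t_{\max}$ be the power of two in $[2W/\ell,4W/\ell)$. Set $t=\min(\tau/2,t_{\max})$ and $T=\ell t/2$.

4. **Process the other parts.** For $j>m$, let $X_j'$ consist of the items of $X_j$ that are at most $t/\Lambda$. Call its other items *large*. Compute
$$(D_j,L_j)=\mathrm{Sparse}(X_j',\ \Sigma(X_j)+t,\ t,\ \delta_2,\ \rho_0).$$
Let $D$ consist of the low items and all the $D_j$. Compute $L_D=\mathrm{Full}(D,\delta/16)$.

5. **Small sums.** Add $L_1,\dots,L_{m+\ell},L_D$ and restrict to $[0,T]$. Insert the large items, restricting to $[0,T]$ each time. Call the result $M$.

6. **Central sums.** Let $\Pi_1$ be the prefix sums of the low items, and $\Pi_2$ the prefix sums of $\bigcup_{j>m}X_j$. Both include $0$. Add $L_1,\dots,L_m,\Pi_1,\Pi_2$ to obtain $B$.

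7. **Finish.** Take $M\cup B$ together with its image under $y\mapsto\max(0,\Sigma(Y)-y-\delta/4)$. Round to grid $g$, insert the huge items, and return the result.

Every recursive call has fewer items, so we prove Proposition 9 by induction on $|X|$. If there is a middle item, then $W/\ell\ge1$ and hence $t\ge1/16$. If there is none, all the $X_j$ and $D_j$ are empty.

### 7.2 Correctness

The lists used for $M$ have total error $3\delta/16$. A rounded large item is at least $t/(2\Lambda)$, so an entry of $M$ uses at most $\ell\Lambda$ of them. Rounding adds error at most $(m+\ell+1+\ell\Lambda)g\le\delta/16$. Thus $M$ is a $\delta/4$-list for $Y$, and likewise so is $B$.

If $y$ $\delta/4$-represents $J\subseteq Y$, its image in step 7 $\delta/4$-represents $Y\setminus J$. The final rounding and insertions add at most $(\ell+1)g$. Hence the output is a $\delta$-list.

Fix $I\subseteq X$. Let $J$ be one of $I\cap Y$ and $Y\setminus I$ with $\Sigma(J)\le\Sigma(Y)/2$. It suffices for $M$ or $B$ to catch $J$.

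*Case 1: $\Sigma(J)\le T$.* Condition on the first $m$ parts and their lists. These determine $t$, and the other middle items remain independent and uniform over the last $\ell$ parts. By (F5), some $\Sigma(J\cap X_j')$ exceeds $t$ with probability at most $\ell e^{-\Lambda/6}\le\delta/16$.

Otherwise $M$ catches $J$ unless a subroutine misses its share or an addition loses the required partial sum. Unconditionally, these two events have probability at most $3\delta/16$ and $\delta/8$, respectively.

*Case 2: $\Sigma(J)>T$.* Since $\ell t_{\max}/2\ge W$, we must have $t=\tau/2$. In particular, $\tau$ is finite.

Take $r_0$ indices with $\tau_i\le\tau$, and let $A_i\subseteq[0,9\tau_i]$ be the sets measured in (4). Put $u=9\min\tau_i$. By averaging over intervals of length $u$, each $A_i$ has measure at least $\rho_0u/18$ in one such interval. Lemma 6 gives an interval
$$K\subseteq\sum A_i\subseteq[0,9r_0\tau]\subseteq[0,T]$$
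of length $u$.

Since $2\delta_1<\rho_0/16$, condition (4) forces $L_i$ to have a positive entry at most $8\tau_i$. So some middle item is at most $u$, and hence every low item is at most $u$.

It follows that $K+\Pi_1$ is an interval, of length at least $W/\ell$. Every middle item is at most $W/\ell$, so $K+\Pi_1+\Pi_2$ is also an interval. It starts in $[0,T]$ and, by step 2, has length at least $\Sigma(Y)/2$. It therefore contains $\Sigma(J)$.

Consequently $L_1+\dots+L_m+\Pi_1+\Pi_2$ has an element in $[\Sigma(J)-2r_0\delta_1,\Sigma(J)]$. After rounding the summands, this element still $\delta/4$-represents $J$. The additions lose it with probability at most $(m+1)\delta_2\le\delta/16$.

The failure probabilities in the two cases sum to less than $\delta$.

### 7.3 Running time

A trial in step 2 succeeds with probability at least $1/2$, by Markov's inequality. Conditioning on success thus at most doubles the expectation of any nonnegative variable.

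Apart from recursive calls to Full, the expected work is $O((W/\delta)\log^4(1/\delta))=O(W/\delta^2)$. It consists of:

- scans of the $|X|\le W$ items and of the returned lists, with subsets kept sorted by filtering $X$;
- a constant number of calls to Sparse;
- a constant number of dense additions and merges on $O(W/g)$ grid points;
- at most $W\Lambda/t$ insertions of large items, each costing $O(T/g)$.

We next show that
$$\mathbb E\,\Sigma(D)\le2^{-10}W.\tag{5}$$

For every part, let $\tau_i^*$ be the least power of two, at least $1/8$, for which $X_i$ is not $(\tau_i^*,\delta_1,\rho_0)$-light. Put $\tau_i^*=\infty$ if there is none. Every part is light at scale $1/16$, since its items are at least $1$. Let $\tau^*$ be the $r_0$-th smallest of $\tau_1^*,\dots,\tau_m^*$.

Fix the partition and an index $i\le m$ with $\tau_i^*<\infty$. By induction, each point of $V(X_i,\tau_i^*,\delta_1)$ lies in $(L_i\cap[0,8\tau_i^*])+[0,2\delta_1]$ with probability at least $1-\delta_1$. By Markov's inequality, at least half of its measure is covered with probability at least $1-2\delta_1$. In that case $\tau_i\le\tau_i^*$. Hence
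$$\Pr[\tau>\tau^*]\le2m\delta_1=\delta/8 .$$

If $\tau\le\tau^*\le\tau_j^*$, then $X_j'$ is $(t,\delta_2,\rho_0)$-light or empty. By Proposition 8(b), such parts defer a total of at most $2^{-14}(W+\ell t)\le5\cdot2^{-14}W$.

It remains to bound the parts $j>m$ with $\tau_j^*<\tau^*$. Before the conditioning in step 2, the values $\tau_1^*,\dots,\tau_m^*,\tau_j^*$ are exchangeable. Therefore
$$\Pr[\tau_j^*<\tau^*]\le\frac{r_0}{m+1}\le2^{-40}.$$
Since middle items are at most $W/\ell$, we also have $\mathbb E[\Sigma(X_j)^2]\le2(W/\ell)^2$. By Cauchy–Schwarz, and allowing a factor $2$ for the conditioning, these parts have expected total sum at most $2^{-18}W$.

The low items have sum at most $2W/\ell$. Altogether,
$$\mathbb E\,\Sigma(D)\le\bigl(2/\ell+\delta/8+5\cdot2^{-14}+2^{-18}\bigr)W\le2^{-10}W,$$
which proves (5).

Assign a call the potential $\Psi=W/\delta^2$. The expected total potential of its recursive calls is at most
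$$\left(\frac{2m}\ell(16m)^2+2^{-10}\cdot16^2\right)\Psi=\frac38\Psi .$$
So the expected sum of all potentials in the recursion is at most $2\Psi$, and the expected time is $O(\Psi)$. This proves Proposition 9. ∎

## 8. Proofs of the theorems

**Proof of Theorem 2.**

*Preprocessing.* Let $N$ be the least power of two that is at least $4/\varepsilon$. Scale the instance so that $\Sigma(X)=N$. Greedily bundle the items below $1$ into items of size in $[1,2)$, discarding a remainder of sum below $1$. At most $N$ items remain. Round each down to a multiple of $1/N$ and radix sort. All this takes time $O(n+N)$.

The items below $1$ in an optimal solution can be replaced by a prefix of the bundles, decreasing the sum by at most $2$. Rounding decreases any subset sum by at most $1$. So the new instance has a subset sum in $[\mathrm{OPT}-3,\mathrm{OPT}]$.

*Solving.* Run Full with $\delta=\delta_0$, and choose the largest entry $y\le t_0$. With probability at least $1-\delta_0$ we have $y\ge\mathrm{OPT}-4$. A subset represented by $y$ then has unrounded sum in $[\mathrm{OPT}-4,\,t_0+2]$. Since $4\le\varepsilon N$, this is the required guarantee.

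*Recovering the subset.* Store all intermediate lists and trace $y$ backwards. An addition is undone by a two-pointer scan of its sorted inputs. Rounding, reflection and insertion are undone by a scan. Lemma 4 is undone using the recorded steps. Each operation is traced at most once, so recovery increases the running time by at most a constant factor.

*Removing the idealization.* A capped addition with loss $p'$ errs with conditional probability at most $p'$. Within a call to Sparse or Full with parameter $\delta$, the losses of all capped additions sum to at most $\delta$. This follows by induction: Sparse uses at most $\delta/4$ itself and passes $\delta/4$ to its children, while Full passes a total of $3\delta/16$. The real and idealized executions therefore differ with probability at most $\delta_0$.

*Worst-case time and number sizes.* Stop if the time, or the sum of the potentials $\Psi$ of the calls made, exceeds $20$ times its $O(N)$ expectation bound. In the idealized execution this has probability at most $1/10$.

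Before stopping, every nonempty call to Full has $1/\delta=O(N)$. Along a branch of Sparse, the product of the parameters $b$ is $N^{O(1)}$, because $\rho t/\delta$ falls by a factor of at least $b$ at each level. All numbers are thus rationals with $O(\log N)$-bit numerators and denominators.

For the fields in Section 3, it suffices to precompute one prime in each dyadic interval up to $N^{O(1)}$. Random sampling and primality testing do this in expected polylogarithmic time, which we include in the time limit.

One run now takes time $O(N)$ and succeeds with probability at least $0.9-2\delta_0>2/3$. Make $O(\log(2/p))$ runs on the preprocessed instance. Among the resulting subsets whose true sum is at most $t_0+\varepsilon\Sigma(X)$, choose one of largest sum and expand its bundles. ∎

**Proof of Theorem 1.** If an item exceeds $\Sigma(X)/2$, its complement is optimal. Otherwise $\mathrm{OPT}\ge\Sigma(X)/4$: take an item of at least this size if there is one, and a suitable prefix if not.

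Apply Theorem 2 with $t_0=\Sigma(X)/2$, accuracy $\varepsilon/4$ and $p=1/3$. As in [MWW], return whichever of $I$ and $X\setminus I$ has the smaller sum. This set is feasible, and its sum is at least $\mathrm{OPT}-\varepsilon\Sigma(X)/4\ge(1-\varepsilon)\mathrm{OPT}$. ∎
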